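\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\algtext*{EndWhile}
\algtext*{EndIf}
\algtext*{EndFor}

\newcommand{\G}[1]{G_{#1}(P)}
\newcommand{\trid}{\bigtriangledown}
\newcommand{\triu}{\bigtriangleup}
\newcommand{\both}{\trid\!\triu}
\newcommand{\Inf}[1]{\mathrm{Inf}(#1)}
\newcommand{\key}{\mathrm{key}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}

\title{Short Proofs for Strong Matchings of Points\\ with Disks, Triangles, and Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a planar set of $n$ points in general position. A strong matching of $P$ is given by pairwise disjoint shapes, each containing exactly two points of $P$. Biniaz, Maheshwari, and Smid gave four lower bounds on the size of a largest strong matching: $\lceil\frac{n-1}{17}\rceil$ for diametral disks, $\lceil\frac{n-1}{9}\rceil$ for downward equilateral triangles, $\lceil\frac{n-1}{4}\rceil$ if upward triangles are also allowed, and $\lceil\frac{n-1}{4}\rceil$ for axis-aligned squares. We give short, constructive, and self-contained proofs of all four. The first two proofs yield the better bounds $\lceil\frac{n-1}{10}\rceil$ and $\lceil\frac{n-1}{8}\rceil$.
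\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane, and let $S$ be one of the following families of closed shapes: diametral disks ($\ominus$), downward equilateral triangles ($\trid$), downward and upward equilateral triangles ($\both$), or axis-aligned squares ($\Box$). A shape {\em represents} a pair $p,q\in P$ if it has $p$ and $q$ on its boundary and contains no other point of $P$. For $S=\ominus$ we also require that $pq$ is a diameter. The pairs that can be represented are the edges of a graph $\G{S}$. A set of edges is a {\em strong matching} if they can be represented by pairwise disjoint shapes.

\subsection{Previous Work}

Strong matchings were introduced by \'Abrego et al.~\cite{Abrego2004,Abrego2009}, who obtained the lower bounds $\lceil (n-1)/8\rceil$ for arbitrary disks and $\lceil n/5\rceil$ for squares. The main result of Biniaz, Maheshwari, and Smid~\cite{BMS} consists of the four bounds in the middle column of Table~\ref{table}. Later papers~\cite{Biedl,Sole} quote these bounds for triangles or squares, and we know of no other proofs.

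For $\ominus$ and $\trid$, the proofs in~\cite{BMS} analyze a greedy algorithm on a minimum spanning tree. The analysis for disks uses a packing theorem of Bateman and Erd\H{o}s~\cite{Bateman}. The analysis for triangles goes through the ways in which several triangles can overlap, and uses two lemmas from~\cite{Higher}. For $\both$ and $\Box$, an enclosing shape is cut into four parts, as in~\cite{Abrego2009}, and the parts are resized. Each pattern of point counts modulo 4, and each choice of a largest part, is treated separately.

\begin{table}[htb]
\centering
\caption{Guaranteed size of a strong matching in $\G{S}$.}
\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c||c|c|}
\hline
$S$ & bound in \cite{BMS} & \multicolumn{2}{c|}{this paper}\\ \hline\hline
$\ominus$ & $\lceil\frac{n-1}{17}\rceil$ & $\lceil\frac{n-1}{10}\rceil$ & Theorem~\ref{disk-thr}\\
$\trid$ & $\lceil\frac{n-1}{9}\rceil$ & $\lceil\frac{n-1}{8}\rceil$ & Theorem~\ref{down-thr}\\
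$\both$ & $\lceil\frac{n-1}{4}\rceil$ & $\lceil\frac{n-1}{4}\rceil$ & Theorem~\ref{both-thr}\\
$\Box$ & $\lceil\frac{n-1}{4}\rceil$ & $\lceil\frac{n-1}{4}\rceil$ & Theorem~\ref{square-thr}\\ \hline
\end{tabular}
\end{table}

\subsection{Our results}

We prove the bounds on the right of Table~\ref{table}. No result of the cited papers is used.

In Section~\ref{greedy-section} we reduce the analysis of the greedy algorithm of~\cite{BMS} to counting well-separated points. For disks, one angle estimate then suffices (Section~\ref{disk-section}). Estimates of this kind are standard in proofs of the Besicovitch covering theorem; see~\cite{Furedi}. In Section~\ref{down-section} a sweep finds at least $(n-1)/4$ downward triangles whose intersection graph is a forest, and we keep one color class. Coloring an intersection graph is also the last step of the bound for disks in~\cite{Abrego2004}. In Sections~\ref{both-section} and~\ref{square-section} we keep the subdivision and the resizing moves of~\cite{Abrego2009,BMS}. What is new there is that one inequality replaces the enumeration of residues.

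Section~\ref{ties-section} is not needed for the four bounds. In~\cite{BMS} the bound $\lceil (n-1)/9\rceil$ is stated for the greedy algorithm itself. We give a short proof of that statement when there are no ties, and show that it can fail when there are.

\section{Preliminaries}

For triangles and squares, {\em general position} means that no two points of $P$ lie on a line parallel to a side of the shape. We assume this throughout, as does~\cite{BMS}. For disks we need no assumption. We begin with the usual shrinking property.

\begin{observation}
\label{shrink-obs}
Let $K$ be an open or closed homothet of $\trid$, $\triu$, or $\Box$ that contains at least two points of $P$. Then some closed homothet of the same shape inside $K$ represents an edge.
\end{observation}
\begin{proof}
We may assume that $K$ is closed. Take a smallest homothet in $K$ with at least two points of $P$. By minimality, any two of its points together touch all three sides of the triangle, or two opposite sides of the square. A side contains at most one point of $P$. If there were three points, then some pair would miss a given side of the triangle, or two different pairs would touch the same two sides of the square. Both are impossible.
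\end{proof}

Let $g(n)=\lceil\frac{n-1}{4}\rceil$, so that $n-1\le 4g(n)\le n+2$. Suppose that $n$ points are divided into four parts of sizes $n_1,\dots,n_4$. The {\em demand} of part $i$ is
$$\delta_i=4g(n_i)+2-n_i\in\{1,2,3,4\}.$$
Adding $\delta_i$ points to part $i$ increases its $g$-value by one. Removing up to $4-\delta_i$ points leaves its $g$-value unchanged.

\begin{lemma}
\label{demand-lemma}
If $A=\sum_i g(n_i)$ is less than $g(n)$, then $A=g(n)-1$ and
\begin{equation}
\label{demand-eq}
\delta_1+\delta_2+\delta_3+\delta_4\le 6.
\end{equation}
\end{lemma}
\begin{proof}
We have $4\le\sum_i\delta_i=4A+8-n\le 10-4(g(n)-A)$.
\end{proof}

\section{Strong Matching in $\G{S}$}
\label{greedy-section}

Let $S\in\{\ominus,\trid\}$. For a pair $e=(p,q)$, let $S(e)$ be the disk with diameter $pq$, or the smallest downward triangle containing $p$ and $q$. The {\em length} $d(p,q)$ of $e$ is the diameter of this disk, or the side length of this triangle. Let $T$ be a minimum spanning tree of $P$ with respect to $d$. By minimality, for each $f\in T$, no pair shorter than $f$ joins the two components of $T-f$. In particular $S(f)$ represents $f$, since a third point of $P$ in $S(f)$ would be at distance less than the length of $f$ from both endpoints.

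Following~\cite{BMS}, the {\em influence set} $\Inf{e}$ of $e\in T$ consists of the edges $f\in T$ that are at least as long as $e$ and satisfy $S(f)\cap S(e)\neq\emptyset$. It includes $e$.

\begin{algorithm}[htb]
\caption{The greedy algorithm of~\cite{BMS}}
\label{greedy-alg}
\begin{algorithmic}[1]
\State $F\gets T$
\While{$F\neq\emptyset$}
  \State output a shortest edge $e$ of $F$, and set $F\gets F\setminus\Inf{e}$
\EndWhile
\end{algorithmic}
\end{algorithm}

Each round deletes all remaining edges whose shapes meet $S(e)$, and $T$ has $n-1$ edges. This gives the following observation from~\cite{BMS}.

\begin{observation}
\label{greedy-obs}
If $|\Inf{e}|\le c$ for all $e\in T$, then Algorithm~\ref{greedy-alg} outputs a strong matching of size at least $\lceil\frac{n-1}{c}\rceil$.
\end{observation}

Fix $e=(p,q)\in T$. For an endpoint $x$ of an edge of $\Inf{e}$, let $r(x)$ be the length of a shortest edge of $\Inf{e}$ at $x$. The next lemma lets us count points instead of shapes.

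\begin{lemma}
\label{net-lemma}
There is a set $N$ of at least $|\Inf{e}|+1$ such endpoints, including $p$ and $q$, with $d(x,y)\ge\max\{r(x),r(y)\}$ for all distinct $x,y\in N$.
\end{lemma}
\begin{proof}
Scan the endpoints in nondecreasing order of $r$, starting with $p$ and $q$. If a point already in $N$ is at distance less than $r(x)$ from the current point $x$, call it $x'$. Otherwise add $x$ to $N$ and set $x'=x$. Then $p,q\in N$, and the distance condition holds.

Replace each edge $(x,y)\in\Inf{e}$ by $(x',y')$. It suffices to show that the resulting multigraph on $N$ is a forest. Suppose it has a cycle, possibly of length one or two, and let $f$ be a longest of the corresponding edges of $\Inf{e}$. Replace each edge $(x',y')$ of the cycle by the walk $x',x,y,y'$. We get a closed walk that uses $f$ once. Each other step is either another edge of $T$ or is shorter than $f$. So this closed walk passes between the two components of $T-f$ exactly once, which is impossible.
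\end{proof}

\section{Strong Matching in $\G{\ominus}$}
\label{disk-section}

\begin{lemma}
For diametral disks, $|\Inf{e}|\le 10$ for every $e\in T$.
\end{lemma}
\begin{proof}
Let $e=(p,q)$, and assume that $S(e)$ is the unit disk centered at the origin. Take $N$ from Lemma~\ref{net-lemma}, and let $x\in N\setminus\{p,q\}$. A disk of diameter $r(x)\ge 2$ contains $x$ and meets $S(e)$, so $r(x)\ge\max\{2,\|x\|-1\}$. Also $2\|x\|^2+2=|xp|^2+|xq|^2\ge 8$, so $\|x\|\ge\sqrt3>\frac53$.

Suppose that $N\setminus\{p,q\}$ has at least ten points. Then two of them, $x$ and $y$, make an angle of at most $36^\circ$ at the origin. Let $a=\|x\|\le b=\|y\|$. Since $\cos 36^\circ>\frac45$,
$$|xy|^2<a^2+b^2-\tfrac85ab\le\max\left\{(b-\tfrac43)^2+1,\ \tfrac25b^2\right\}.$$
The second inequality holds because the middle expression is convex in $a\in[\frac53,b]$. Both terms of the maximum are less than $4$ if $b\le 3$, and less than $(b-1)^2$ if $b\ge 3$. Thus $|xy|<r(y)$, a contradiction. Hence $|N|\le 11$.
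\end{proof}

Observation~\ref{greedy-obs} now gives the first bound.

\begin{theorem}
\label{disk-thr}
For every set $P$ of $n$ points, Algorithm~\ref{greedy-alg} finds a strong matching in $\G{\ominus}$ with at least $\lceil\frac{n-1}{10}\rceil$ edges.
\end{theorem}

\section{Strong Matching in $\G{\trid}$}
\label{down-section}

Use coordinates $z=(z_1,z_2)$ whose unit vectors point upward along the two slanted sides of $\trid$. Call $h(z)=z_1+z_2$ the {\em height} of $z$. Any two points of $P$ differ in each coordinate and in height. We write $\le$, $<$, $\wedge$, $\vee$ for coordinatewise comparison, minimum, and maximum.

Let $e=\{x,y\}\subseteq P$ with $h(x)<h(y)$. The smallest downward triangle containing $e$ is
$$t(e)=\{z: z\ge c(e),\ h(z)\le h(y)\},\qquad\text{where } c(e)=x\wedge y.$$
Let $\key(e)=h(x\vee y)$, which is at least $h(y)$. Define the two {\em markers} of $e$ to be
$$a(e)=\Bigl(x_1,\ \max_{z\in t(e)}z_2\Bigr)\qquad\text{and}\qquad b(e)=\Bigl(\max_{z\in t(e)}z_1,\ x_2\Bigr).$$
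Call $e$ {\em steep} if $x<y$. If $e$ is steep, its markers are the top corners of $t(e)$; they have height $\key(e)$ and are not in $P$. Otherwise one marker is $x\vee y$, and the other has height $h(y)<\key(e)$.

Algorithm~\ref{sweep-alg} places markers one at a time. A point $z$ of the plane is {\em covered} once a marker $m\ge z$ has been placed.

\begin{algorithm}[htb]
\caption{The sweep}
\label{sweep-alg}
\begin{algorithmic}[1]
\For{each pair $e\subseteq P$ by nondecreasing key, with steep pairs last among equal keys}
  \If{$c(e)$ is not covered}
    \State select $e$ and place its two markers, in nondecreasing order of height
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Either marker of $e$ covers $c(e)$. Hence:

\begin{observation}
\label{covered-obs}
After a pair $e$ has been processed, $c(e)$ is covered, whether or not $e$ was selected.
\end{observation}

\begin{lemma}
\label{forest-lemma}
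The triangle of a selected pair meets the triangle of at most one pair selected earlier.
\end{lemma}
\begin{proof}
Let $f$ be selected after $e=\{x,y\}$, where $h(x)<h(y)$, and let $z\in t(e)\cap t(f)$. Then $c(f)\le z$. If $c(f)_1\le x_1$, then $a(e)$ would cover $c(f)$. If $c(f)_2\le x_2$, then $b(e)$ would cover it. Therefore
\begin{equation}
\label{meet-eq}
x<c(f)\qquad\text{and}\qquad c(f)\in t(e).
\end{equation}
Suppose that $t(f)$ also meets $t(e')$, where $e'=\{x',y'\}$ was selected before $e$ and $h(x')<h(y')$. Then $c(f)$ lies in both $t(e')$ and $t(e)$, so (\ref{meet-eq}) applies to $e'$ and $e$ as well. We get $x'<c(e)\le x<c(f)$, and hence
$$\key(\{x',x\})=h(x)<h(c(f))\le h(y')\le\key(e').$$
By Observation~\ref{covered-obs}, the point $x'=x'\wedge x$ was covered before $e'$ was processed. So was $c(e')\le x'$, which contradicts the selection of $e'$.
\end{proof}

The next proof uses the familiar fact that a new point adds at most two inner corners to a staircase. The same factor two appears in the bound for blocking sets in~\cite{Higher}.

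\begin{lemma}
\label{count-lemma}
If Algorithm~\ref{sweep-alg} selects $k$ pairs, then $n\le 4k+1$.
\end{lemma}
\begin{proof}
At any moment, a {\em slot} is a maximal marker-free quadrant $\{z: z_1>\alpha,\ z_2>\beta\}$, where $\alpha,\beta\in\mathbb{R}\cup\{-\infty\}$. A point is uncovered if and only if it lies in a slot. Initially the whole plane is the only slot. Placing a marker $m$ destroys the slots containing $m$. Each new slot has $m$ on its boundary, so it has $\alpha=m_1$ or $\beta=m_2$. Quadrants with equal $\alpha$, or with equal $\beta$, are nested, so at most two slots are new. Thus at most $4k+1$ slots ever exist.

Assign each point of $P$ to a slot that contains it just before it becomes covered, or at the end if it is never covered. We show that no two points $u,w$ are assigned to the same slot $Q$. Otherwise let $f=\{u,w\}$, and note that $c(f)\in Q$. By Observation~\ref{covered-obs}, $Q$ does not survive to the end. Let it be destroyed by a marker $m$ of a pair $e=\{x,y\}$. Then $f$ is not processed before $e$. A marker that covers a point of $Q$ lies in $Q$, so $m$ is the marker that first covers both $u$ and $w$. Hence
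$$\key(f)\ge\key(e)\ge h(m)\ge h(u\vee w)=\key(f).$$
So equality holds throughout, and $m=u\vee w$.

If $e$ is steep, then $u\vee w=m\notin P$. So $f$ is not steep and is processed before $e$, a contradiction. If $e$ is not steep, then $m$ is its second marker $x\vee y$, which takes one coordinate from $x$ and one from $y$. By general position $f=e$. But then the first marker of $e$ has already covered $c(f)$ and destroyed $Q$, again a contradiction.
\end{proof}

\begin{theorem}
\label{down-thr}
For every set $P$ of $n$ points in general position, a strong matching in $\G{\trid}$ with at least $\lceil\frac{n-1}{8}\rceil$ edges can be found in polynomial time.
\end{theorem}
\begin{proof}
By Lemma~\ref{forest-lemma}, the intersection graph of the selected triangles is a forest. Color it with two colors. By Lemma~\ref{count-lemma}, the larger color class has at least $(n-1)/8$ triangles, and they are pairwise disjoint. Apply Observation~\ref{shrink-obs} to each of them.
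\end{proof}

\section{Strong Matching in $\G{\both}$}
\label{both-section}

\begin{theorem}
\label{both-thr}
Let $P$ be a set of $n$ points in general position in an upward or downward equilateral triangle $K$. Then $\G{\both}$ has a strong matching of size at least $\lceil\frac{n-1}{4}\rceil$ whose triangles lie in $K$.
\end{theorem}
\begin{proof}
It suffices to treat open $K$. Indeed, an edge can always be represented by the smallest upward or downward triangle containing it. There are finitely many of these, so the closed case follows by taking a slightly larger open triangle.

We use induction on $n$. For $n\le 5$ we have $g(n)\le 1$, and Observation~\ref{shrink-obs} suffices. Let $n\ge 6$. In barycentric coordinates $(x_1,x_2,x_3)$ with respect to $K$, define
$$C_i(\tau)=\{x\in K: x_i>\tau\},\qquad M(\alpha_1,\alpha_2,\alpha_3)=\{x: x_i<\alpha_i\text{ for } i=1,2,3\}.$$
Each of these sets is empty or an open upward or downward triangle. The second lies in $K$ if $\alpha_i+\alpha_j\le 1$ for all $i\ne j$. Cut $K$ into the parts $K_i=C_i(\frac12)$ for $i\le 3$ and $K_4=M(\frac12,\frac12,\frac12)$. By shrinking $K$ slightly, we may assume that no point of $P$ is on the boundary of a part. If one part contains all of $P$, we start again with that part; this can happen only finitely often. So $K_i$ contains $n_i<n$ points.

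If $A=\sum_i g(n_i)\ge g(n)$, we are done by induction. Otherwise Lemma~\ref{demand-lemma} applies. It is then enough to resize the parts, keeping them disjoint and inside $K$, so that one gains its demand and no $g$-value decreases.

For $i\le 3$, put $\tau_i=1$ if $n_i\le 1$. Otherwise choose $\tau_i>\frac12$ so that $C_i(\tau_i)$ contains exactly $n_i-(4-\delta_i)\ge 2$ points, and no point of $P$ has a coordinate equal to $\tau_i$ or $1-\tau_i$. Shrinking $K_i$ to $C_i(\tau_i)$ preserves its $g$-value. Let $\tau=\tau_1$ be the smallest $\tau_i$. Then $C_j(1-\tau)$ is disjoint from $C_i(\tau_i)$ for $i\neq j$.

\medskip
{\bf Case 1:} {\em For some $j\in\{2,3\}$, the triangle $C_j(1-\tau)$ contains at least $n_j+\delta_j$ points.}
This holds in particular if $\tau=1$, because then $C_j(0)=K$ and $n_j+\delta_j=2$. Say $j=2$. Choose $\sigma\in[1-\tau,\frac12)$ so that $C_2(\sigma)$ contains exactly $n_2+\delta_2$ points and has none on its boundary. The triangle $M(\frac12,\sigma,\frac12)$ misses at most $\delta_2$ points of $K_4$, and $\delta_2\le 4-\delta_4$ by~(\ref{demand-eq}). Use $C_1(\tau_1)$, $C_2(\sigma)$, $C_3(\tau_3)$, and $M(\frac12,\sigma,\frac12)$.

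\medskip
{\bf Case 2:} {\em Otherwise.}
Now $\tau<1$. The triangle $M(\tau,1-\tau,1-\tau)$ contains every point of $P$ outside $C_1(\tau)\cup C_2(1-\tau)\cup C_3(1-\tau)$. By~(\ref{demand-eq}), the number of these points is at least
$$n-(n_1-4+\delta_1)-(n_2+\delta_2-1)-(n_3+\delta_3-1)\ge n_4+\delta_4.$$
Use this triangle and the three triangles $C_i(\tau_i)$.

\medskip
The part that gains has fewer than $n$ points: it misses the points of $C_1(\tau)$ if $\tau<1$, and it has two points if $\tau=1$. So induction applies to all four parts, and gives at least $A+1=g(n)$ edges.
\end{proof}

\section{Strong Matching in $\G{\Box}$}
\label{square-section}

\begin{theorem}
\label{square-thr}
Let $P$ be a set of $n$ points in general position in an open axis-aligned square $K$. Then $\G{\Box}$ has a strong matching of size at least $\lceil\frac{n-1}{4}\rceil$ whose squares lie in $K$.
\end{theorem}
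\begin{proof}
We use the same induction, with $n\ge 6$. Shrink $K$ slightly and apply a small generic translation. Then no point of $P$ is on a midline of $K$, and no two are at the same $L_\infty$-distance from a corner. Scale $K$ to side $1$, and let $C_i(\lambda)\subseteq K$ be the open square of side $\lambda$ at the $i$-th corner. As before, we may assume that each part $C_i(\frac12)$ has $n_i<n$ points and that Lemma~\ref{demand-lemma} applies.

Put $\lambda_i=0$ if $n_i\le 1$. Otherwise choose $\lambda_i\le\frac12$ so that $C_i(\lambda_i)$ contains exactly $n_i-(4-\delta_i)\ge 2$ points and has none on its boundary. This preserves all $g$-values. Let $\lambda=\lambda_1$ be the largest $\lambda_i$; it is positive because $n\ge 6$. Let corners 2 and 3 be adjacent to corner 1.

The points that part 1 has lost lie in $C_2(1-\lambda)\cup C_3(1-\lambda)$. By~(\ref{demand-eq}) and $\delta_4\ge 1$, their number is
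$$4-\delta_1>(\delta_2-1)+(\delta_3-1).$$
So for some $j\in\{2,3\}$ the square $C_j(1-\lambda)$ contains at least $n_j+\delta_j$ points. It is disjoint from the other three squares $C_i(\lambda_i)$, since $\lambda_i\le\lambda$. In particular it misses the points of $C_1(\lambda)$. Induction in these four squares gives at least $\sum_i g(n_i)+1=g(n)$ edges.
\end{proof}

\paragraph{Remark}
Every $P$ lies in an open square, so the bound holds for all $P$ in general position. The extra conclusion that the squares lie in $K$ can fail if points are allowed on the boundary of $K$. Take $K=[0,100]^2$ and the points $(0,0)$, $(10,5)$, $(6,10)$, $(99,1)$, $(2,98)$, $(97,96)$. The side lengths of two disjoint closed squares in $K$ sum to less than $100$. If each contains two points, the smaller one must contain $(10,5)$ and $(6,10)$. It then has side at least $5$, and the larger has side at least $95$, which is impossible.

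\section{The Greedy Algorithm in $\G{\trid}$}
\label{ties-section}

Theorem~\ref{down-thr} implies the lower bound $\lceil\frac{n-1}{9}\rceil$. In this section we determine when Algorithm~\ref{greedy-alg} is guaranteed to attain it. As in~\cite{Higher}, we surround a triangle by cones that hold at most one point each.

\begin{theorem}
\label{greedy-thr}
Let $P$ be in general position, and let all lengths $d(x,y)$ be distinct. Then $|\Inf{e}|\le 9$ for every $e\in T$. Hence Algorithm~\ref{greedy-alg} finds a strong matching in $\G{\trid}$ with at least $\lceil\frac{n-1}{9}\rceil$ edges.
\end{theorem}
\begin{proof}
Let $e=(p,q)$. Use barycentric coordinates with respect to $t(e)$, with $p=(1,0,0)$ and $q_1=0$. Then $d(x,y)=\max_i|x_i-y_i|$. Take $N$ from Lemma~\ref{net-lemma}, and let $N'=N\setminus\{p,q\}$. We must show that $|N'|\le 8$.

Each $x\in N'$ has $r(x)>1$, and its coordinates are nonzero and lie in $[-r(x),1+r(x)]$. Some coordinate exceeds $1$, since otherwise $d(x,p)\le 1$ (if $x_1>0$) or $d(x,q)\le 1$ (if $x_1<0$). So $x$ lies in one of the nine cones
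$$Z_i=\{x_j<0,\ x_k<0\},\qquad Y_{ij}=\{x_i>1,\ x_j>0\},\qquad\text{where }\{i,j,k\}=\{1,2,3\}.$$
In $Z_i$ we have $x_i>1$, and in $Y_{ij}$ we have $0<x_j<-x_k\le r(x)$. Two points $x,y\in N'$ differ by at least $\max\{r(x),r(y)\}$ in some coordinate. This cannot be a coordinate in which both are negative or both exceed $1$. Hence each cone holds at most one point of $N'$.

Suppose that $|N'|=9$, so that each cone has its own point. Let $x\in Y_{ij}$, $y\in Y_{ji}$, $z\in Z_j$, $w\in Y_{jk}$ be among these points, and let $R=\max\{r(x),r(y)\}$.
\begin{itemize}
\item We have $x_i-y_i\ge R$ or $y_j-x_j\ge R$. Since $x_i\le 1-x_j+R$ and $y_j\le 1-y_i+R$, either inequality gives $x_j\le 1-y_i$.
\item We have $y_i-z_i\ge r(z)>1$, so $1-y_i<-z_i$.
\item We have $w_k-z_k\ge r(z)\ge z_j-1=-z_i-z_k$, so $-z_i\le w_k$.
\end{itemize}
Thus $x_j<w_k$. Applying this to $(i,j,k)=(1,2,3)$, $(2,3,1)$, $(3,1,2)$ gives a cycle of strict inequalities, a contradiction.
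\end{proof}

\paragraph{Remark}
Theorem~3 in the arXiv version of~\cite{BMS} makes no assumption about ties, but one is needed. Use three coordinates with sum zero, in which downward triangles are the sets $\{z: z\ge c\}$. Let $u=(-4,3,1)$, $v=(1,-4,3)$, and $w=(3,1,-4)$. The eleven points
$$0,\quad \pm u,\quad \pm v,\quad \pm w,\quad 2u,\quad u-v,\quad u-w,\quad -2w$$
are in general position, and all their distances are at least $4$. Join $0$ to $\pm u,\pm v,\pm w$, join $u$ to $2u,u-v,u-w$, and join $-w$ to $-2w$. These ten edges have length $4$, so they form a minimum spanning tree. Let $e=(0,u)$. Nine of the edges contain $0$ or $u$, and the triangle of $(-w,-2w)$ contains the corner $(-4,0,4)$ of $t(e)$. Thus $|\Inf{e}|=10$. If Algorithm~\ref{greedy-alg} starts with $e$, it outputs one edge rather than $\lceil 10/9\rceil=2$. Theorem~\ref{down-thr} holds with or without ties.

\section{Conclusion}

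We gave short proofs of the four lower bounds of~\cite{BMS}, and improved those for diametral disks and for downward triangles to $\lceil\frac{n-1}{10}\rceil$ and $\lceil\frac{n-1}{8}\rceil$. Biniaz, Maheshwari, and Smid conjectured that Algorithm~\ref{greedy-alg} achieves $\lceil\frac{n-1}{8}\rceil$ for diametral disks. Theorem~\ref{disk-thr} narrows the gap but does not settle this conjecture.

\end{document}
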